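\documentclass[epjST]{svjour}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[square,numbers]{natbib}
\newcommand{\dis}{_{\rm dis}}
\newcommand{\Var}{\mathrm{Var}\,}

\begin{document}
\title{Fractal amplitude mode at the disordered superfluid-insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We investigate the spatial structure of the amplitude mode at the superfluid-insulator transition of interacting bosons with random bonds. Simulations have shown that bond randomness removes the Higgs peak, and this has been interpreted as a localization of the mode caused by the critical behavior. Here, we derive such a connection in the fully interacting model. We prove inequalities, valid on arbitrary lattices, that bound the local scalar susceptibility and the inverse participation ratio of the amplitude response from below by sample-to-sample fluctuations. Combined with standard scaling at a finite-disorder critical point with $d\nu>2$, they imply that the mode is neither extended nor confined to a finite region. Its participation dimension obeys $1/\nu\le D_2<2/\nu$, which places it between about 0.86 and 1.72 at the two-dimensional superfluid-Mott glass transition. We also compute the multifractal spectrum to one-loop order and extend the upper bound to infinite-randomness critical points.
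}
\maketitle

\section{Introduction}
\label{intro}

A phase that breaks a continuous symmetry supports oscillations of both the direction and the magnitude of its order parameter, known as Goldstone modes and the amplitude (Higgs) mode \cite{PekkerVarma}. At the superfluid-Mott insulator transition of clean lattice bosons, the latter produces a peak in the scalar susceptibility that softens at criticality \cite{PodolskySachdev,Gazit}. It has been detected by modulating the depth of an optical lattice \cite{Endres}.

Quenched randomness changes this quantum phase transition (QPT) qualitatively. The clean critical point violates the Harris criterion $d\nu>2$ \cite{Harris,CCFS}. In $d=2$ dimensions, it gives way to a finite-disorder critical point with correlation length exponent $\nu=1.16(5)$ and dynamical exponent $z=1.52(3)$ \cite{Vojta16}. In diluted systems, Monte Carlo simulations find a broad, noncritical maximum in place of the Higgs peak \cite{Puschmann20,Crewse21}. The peak survives, however, on a random Voronoi-Delaunay (VD) lattice \cite{Vishnu24}, whose connectivity disorder is irrelevant at the QPT \cite{Barghathi}.

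Recently, Vishnu, Narayanan, and Vojta \cite{Vishnu25} added random bonds to the VD lattice and recovered both the disordered exponents and the broad maximum. They concluded that the amplitude mode is localized by a mechanism tied to the critical behavior, and they asked what happens at infinite-randomness critical points \cite{Fisher92}. Their explanation, which goes back to Refs.\ \cite{Puschmann20,Crewse21}, rests on the scale dimension of the scalar susceptibility. It fixes the overall size of the critical response but does not determine its distribution in space. Participation numbers of the mode have, to our knowledge, only been computed in a Gaussian approximation \cite{Puschmann20,Puschmann21}. That approximation cannot identify the mechanism because it also yields localization for purely topological disorder \cite{Vishnu24}.

In this paper, we show that a disordered critical point with $d\nu>2$ forces the amplitude mode onto a vanishing fraction of the correlation volume. The idea is simple. A response spread evenly over $L^d$ bonds averages out the disorder, leaving sample-to-sample fluctuations of order $L^{1/\nu-d/2}\to0$. At a disordered critical point these fluctuations stay finite, so the response must be uneven. We turn this idea into exact inequalities for the model simulated in Ref.\ \cite{Vishnu25} and use them to bound the fractal dimension of the mode from both sides.

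Two lines of earlier work are closely related. Multiscaling of energy correlations is known from perturbative and numerical studies of the classical random-bond Potts model \cite{Ludwig,JengLudwig,DavisCardy,Jacobsen}. Furthermore, comparing the variance of a function with its sensitivity to single variables is central to the theory of noise sensitivity \cite{Talagrand,BKS,Chatterjee}, which has recently been applied to driven disordered magnets \cite{LiWang}. Our probabilistic tools come from this theory. What is new here is their connection to the dynamic scalar susceptibility and the resulting nonperturbative bounds on the amplitude mode.

\section{Model, Observables, and Methods}
\label{model}

At large integer filling, the Bose-Hubbard model maps onto a classical XY model with columnar disorder \cite{Wallin,Vishnu25},
\begin{equation}
H=-\sum_{b,\tau}J_b\,\varepsilon_b(\tau)-\sum_{i,\tau}J^t_i\,\mathbf S_{i,\tau}\cdot\mathbf S_{i,\tau+1}~,\qquad
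\varepsilon_b(\tau)=\mathbf S_{i,\tau}\cdot\mathbf S_{j,\tau}~.
\label{eq:H}
\end{equation}
Here, $\mathbf S_{i,\tau}=(\cos\theta_{i,\tau},\sin\theta_{i,\tau})$, and $b=\langle i,j\rangle$ labels the $N_b$ bonds of an arbitrary connected spatial lattice of $N_s\sim L^d$ sites. (A periodic VD lattice has $N_b=3N_s$.) Imaginary time is periodic with even period $L_\tau$, and configurations have weight ${\rm e}^{-H/T}$, where $T$ is the classical temperature. The $J^t_i>0$ may be uniform or random. As in Ref.\ \cite{Vishnu25}, the $J_b$ are drawn independently from
\begin{equation}
P(J)=\Delta^{-1}J^{-1+1/\Delta}~,\qquad 0<J\le1~.
\label{eq:PJ}
\end{equation}
We write $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$ for connected thermodynamic averages and $[\ldots]\dis$ for the full disorder average. The symbols $\mathbb E$ and $\Var$ refer to the $J_b$ alone, at fixed lattice and $J_i^t$. We set $V[h]=[\Var h]\dis$ and $\partial_b=\partial/\partial J_b$.

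Our scalar probe is the bond energy $\varepsilon_b$, which couples to a modulation of the hopping. Its susceptibility is $G_{bb'}(\tau)=\langle\varepsilon_b(\tau);\varepsilon_{b'}(0)\rangle$. Ginibre's inequality \cite{Ginibre} states that the connected correlation of any two products $\mathbf S\cdot\mathbf S'$ in a ferromagnetic XY model is nonnegative. In particular, $G_{bb'}\ge0$. We define the uniform ($\mathbf q=0$) susceptibility, the local susceptibility, and their ratio by
\begin{equation}
\chi_0(\tau)=\frac{1}{N_b}\Big[\sum_{b,b'}G_{bb'}(\tau)\Big]\dis,\quad
\chi_{\rm loc}(\tau)=\frac{1}{N_b}\Big[\sum_{b}G_{bb}(\tau)\Big]\dis,\quad
\mathcal P(\tau)=\frac{\chi_0(\tau)}{\chi_{\rm loc}(\tau)}~.
\label{eq:chis}
\end{equation}
The ratio $\mathcal P$ lies between 1 and $N_b$ and counts the bonds whose amplitudes fluctuate together. If a single mode dominates, then $G_{bb'}=a_ba_{b'}$, and $\mathcal P$ is the participation number $[(\sum_ba_b)^2]\dis/[\sum_ba_b^2]\dis$ of its profile. An extended mode has $\mathcal P\sim L^d$.

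The quantum states of the model are the eigenstates of the transfer operator $\mathcal T=D^{1/2}KD^{1/2}$. Here, $D=\exp(\sum_bJ_b\varepsilon_b/T)$, and $K$ is the convolution with $\prod_i\exp(J^t_i\cos\theta_i/T)$. The eigenvalues of $K$ are products of modified Bessel functions and thus positive and summable. Consequently, $\mathcal T$ is positive and of trace class. It commutes with the excess boson number $Q=-{\rm i}\sum_i\partial/\partial\theta_i$. We denote the common eigenstates by $|n\rangle$, the eigenvalues of $\mathcal T$ by $t_n>0$, and the Gibbs weights by $p_n=t_n^{L_\tau}/Z$. To characterize an individual sample, we use the dimensionless quantity
\begin{equation}
f=2\arccos\sqrt p~,\qquad p=Z^{-1}\,{\rm Tr}\,(\Pi\,\mathcal T^{L_\tau})~,
\label{eq:f}
\end{equation}
where $\Pi$ projects onto $Q=0$. The probability $p\in(0,1)$ is close to unity in an incompressible insulator and small in a large compressible sample. Thus, $f$ plays the same role as a Binder cumulant.

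We also consider the squared order-parameter amplitude $A=|\sum_i\mathbf S_{i,0}|^2/N_s^2$ and its average $M=\langle A\rangle$. In the ground state, $L_\tau\to\infty$, we have
\begin{equation}
\partial_bM=\frac1T\sum_\tau\langle A;\varepsilon_b(\tau)\rangle
=\frac1T\sum_{n\neq0}\coth\Big(\frac{\omega_n}{2}\Big)\langle0|A|n\rangle\langle n|\varepsilon_b|0\rangle~,
\label{eq:profile}
\end{equation}
with $\omega_n=\ln(t_0/t_n)$. The sum superposes the transition densities of those neutral excitations that are created by the global amplitude $A$. We therefore call $\partial_bM$ the amplitude profile. It is nonnegative by Ginibre's inequality.

We need three bounds on the variance of a smooth function $h$ of the $J_b$. With $I_1=\sum_b(\mathbb E|\partial_bh|)^2$, $I_2=\sum_b\mathbb E(\partial_bh)^2$, and $\Lambda^2=\Delta/{\rm e}$, the first one reads
\begin{equation}
\Lambda^2I_2\;\ge\;\Var h\;\max\Big\{1,\ \frac12\ln\frac{\Var h}{\Lambda^2I_1}\Big\}~.
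\label{eq:tal}
\end{equation}
It combines the Poincar\'e inequality with a version of Talagrand's inequality \cite{Talagrand}. We derive it by the semigroup method of Ref.\ \cite{CEL}. The distribution (\ref{eq:PJ}) is generated by $J_b=\exp(-\Delta|\mathbf y_b|^2/2)$, with independent two-component standard Gaussian vectors $\mathbf y_b$. This map obeys $|\nabla J_b|^2=\Delta^2|\mathbf y_b|^2\exp(-\Delta|\mathbf y_b|^2)\le\Lambda^2$. The Ornstein-Uhlenbeck semigroup $U_t$ of the $\mathbf y_b$ satisfies $\nabla U_t={\rm e}^{-t}U_t\nabla$. Hence,
\begin{equation}
\Var h=2\int_0^\infty\! dt\;\mathbb E|\nabla U_th|^2\le2\Lambda^2\int_0^\infty\! dt\,{\rm e}^{-2t}\sum_b\big\|U_t|\partial_bh|\big\|_2^2~.
\end{equation}
Let $s={\rm e}^{-2t}$ and $\vartheta=(1-s)/(1+s)$. Nelson's hypercontractive bound $\|U_tw\|_2\le\|w\|_{1+s}$ \cite{Nelson} and H\"older's inequality give $\|U_tw\|_2\le\|w\|_1^\vartheta\|w\|_2^{1-\vartheta}$. Applying H\"older's inequality to the sum over $b$ as well, and using $I_1\le I_2$, we obtain
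\begin{equation}
\Var h\le\Lambda^2I_2\int_0^1\frac{2\,d\vartheta}{(1+\vartheta)^2}\Big(\frac{I_1}{I_2}\Big)^{\vartheta}\le\Lambda^2I_2\,\min\Big\{1,\frac{2}{\ln(I_2/I_1)}\Big\}~.
\end{equation}
The first entry of the minimum gives $I_2\ge\Var h/\Lambda^2$. Inserting this into the logarithm of the second entry completes the proof of (\ref{eq:tal}).

The other two bounds are standard:
\begin{equation}
\Var h\le4\Delta^2\sum_b\mathbb E\Big(\frac{\partial h}{\partial\ln J_b}\Big)^2~,\qquad
\Var h\le\sum_b\mathbb E\,{\rm Var}_b\,h~.
\label{eq:std}
\end{equation}
The left one is the Poincar\'e inequality for the independent unit exponential variables $-\Delta^{-1}\ln J_b$ \cite{BobkovLedoux}. The right one is the Efron-Stein inequality \cite{EfronStein}, in which ${\rm Var}_b$ is the variance with respect to $J_b$ alone.

The finite-size inequalities of the next section require no further input. To convert them into statements about exponents, we use the usual description of a finite-disorder critical point for samples with $L_\tau\propto L^z$. It consists of three assumptions, which we do not prove.

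(S1) Finite-size scaling holds. Dimensionless observables have slopes of order $L^{1/\nu}$ with respect to the distance $r$ from criticality. The critical scalar susceptibility has the scale dimension used in Refs.\ \cite{Puschmann20,Vishnu25},
\begin{equation}
\chi(\mathbf q,\omega)=\omega^{a}X(\mathbf qr^{-\nu},\omega r^{-\nu z})~,\qquad a=\frac{(d+z)\nu-2}{\nu z}~.
\label{eq:scaling}
\end{equation}
In imaginary time, this means $\chi_0(L_\tau/2)\sim L_\tau^{-1-a}\sim L_\tau^{-2}L^{2/\nu-d}$ at $r=0$.

(S2) The critical point is not self-averaging \cite{AharonyHarris,WisemanDomany}. Redrawing the bonds $J_b$ changes dimensionless observables by amounts of order unity and pseudo-critical couplings by amounts of order $L^{-1/\nu}$.

(S3) Participation numbers grow as pure powers $L^{D_2}$, with a universal exponent shared by all local scalar probes. This assumption is not needed for the basic localization bounds (\ref{eq:Pbound}) and (\ref{eq:iprscale}).

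\section{Results}
\label{results}

It is useful to begin with purely topological disorder, for which the transition has the clean critical behavior \cite{Vishnu24}. At $\tau=L_\tau/2$, the correlation $G_{bb'}$ then varies only over distances of order $L$. The local susceptibility takes the naive scaling form
\begin{equation}
\chi_{\rm loc}(L_\tau/2)\sim L^{-d}\chi_0(L_\tau/2)\sim L_\tau^{-2}L^{2/\nu-2d}~,
\label{eq:naive}
\end{equation}
and the amplitude mode is extended, $\mathcal P\sim L^d$.

We now switch on the bond randomness. Our central result is that \emph{for every lattice, all $T$, $\Delta>0$, $L_\tau$, and all $0\le\tau\le L_\tau$,}
\begin{equation}
\chi_{\rm loc}(\tau)\ge\frac{T^2\,V[f]}{\Lambda^2N_bL_\tau^2}~,\qquad\text{i.e.,}\qquad
\mathcal P(\tau)\le\frac{N_b}{R}\quad\text{with}\quad R=\frac{T^2\,V[f]}{\Lambda^2L_\tau^2\,\chi_0(\tau)}~.
\label{eq:main}
\end{equation}
\emph{If all bonds are equivalent by symmetry, as on a periodic square lattice with uniform $J^t$, then moreover}
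\begin{equation}
\mathcal P(\tau)\le\frac{N_b}{R\,\max\{1,\frac12\ln R\}}~.
\label{eq:mainlog}
\end{equation}
The number $R$ compares the actual sample-to-sample variance with the largest one that an evenly spread response could produce.

The proof uses the conservation of $Q$, in the manner of the Mazur-Suzuki bound \cite{Mazur}. For real coefficients $c_b$, let $B=\sum_bc_b(\varepsilon_b-\langle\varepsilon_b\rangle)$. All terms in the spectral representation of its correlation function are nonnegative. Keeping only the diagonal ones gives
\begin{equation}
\sum_{b,b'}c_bc_{b'}G_{bb'}(\tau)=\frac1Z\sum_{n,m}t_n^{L_\tau-\tau}t_m^{\tau}|B_{nm}|^2\ge\sum_np_nB_{nn}^2~.
\label{eq:diag}
\end{equation}
Next, note that $\partial_b\mathcal T=(\varepsilon_b\mathcal T+\mathcal T\varepsilon_b)/(2T)$. The projector $\Pi$ is independent of the couplings and commutes with $\mathcal T$ and $\varepsilon_b$. Differentiating $p$ therefore yields
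\begin{equation}
\sum_bc_b\,\partial_bp=\frac{L_\tau}{T}\sum_np_n(\Pi_{nn}-p)B_{nn}~.
\label{eq:dp}
\end{equation}
As $\Pi_{nn}\in\{0,1\}$, we have $\sum_np_n(\Pi_{nn}-p)^2=p(1-p)$. Furthermore, $(df/dp)^2=1/[p(1-p)]$. The Cauchy-Schwarz inequality applied to (\ref{eq:dp}), together with (\ref{eq:diag}), thus gives
\begin{equation}
\Big(\sum_bc_b\,\partial_bf\Big)^2\le\frac{L_\tau^2}{T^2}\sum_{b,b'}c_bc_{b'}G_{bb'}(\tau)
\label{eq:mazur}
\end{equation}
in each sample. Choosing $c$ to be nonzero on a single bond, summing over this bond, and averaging leads to $[I_2]\dis\le(L_\tau/T)^2N_b\chi_{\rm loc}(\tau)$ for $h=f$. Since $V[f]\le\Lambda^2[I_2]\dis$ by (\ref{eq:tal}), this proves (\ref{eq:main}).

To obtain (\ref{eq:mainlog}), we choose $c_b={\rm sgn}\,\partial_bf$. Because $G_{bb'}\ge0$, Eq.\ (\ref{eq:mazur}) implies $(\sum_b|\partial_bf|)^2\le(L_\tau/T)^2\sum_{b,b'}G_{bb'}$. For equivalent bonds, $\mathbb E|\partial_bf|$ does not depend on $b$. Therefore,
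\begin{equation}
I_1=\frac1{N_b}\Big(\mathbb E\sum_b|\partial_bf|\Big)^2\le\frac{L_\tau^2}{T^2}\,\chi_0(\tau)~.
\end{equation}
The argument of the logarithm in (\ref{eq:tal}) is then at least $R$, and (\ref{eq:mainlog}) follows.

The lower bound carries over to the square of the coarse-grained amplitude $\rho_i$ measured in the simulations \cite{Vishnu25}. This amplitude is the magnitude of the mean spin of the $\kappa_i$ sites comprising $i$ and its neighbors. Thus, $\kappa_i^2\rho_i^2=\kappa_i+2\sum\mathbf S_j\cdot\mathbf S_k$, where the sum runs over all pairs in the cluster. By Ginibre's inequality, we may drop all terms of its correlation function except the autocorrelations of the bonds ending at $i$. Each bond has two ends, so that
\begin{equation}
\Big[\sum_i\kappa_i^4\,\langle\rho_i^2(\tau);\rho_i^2(0)\rangle\Big]\dis\ge8N_b\,\chi_{\rm loc}(\tau)\ge\frac{8T^2\,V[f]}{\Lambda^2L_\tau^2}~.
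\end{equation}

Let us apply these inequalities at the disordered critical point. Assumptions (S1) and (S2) give $R\sim L^{d-2/\nu}$ at $\tau=L_\tau/2$. Consequently,
\begin{equation}
\chi_{\rm loc}(L_\tau/2)\gtrsim L_\tau^{-2}L^{-d}~,\qquad\mathcal P(L_\tau/2)\lesssim L^{2/\nu}~.
\label{eq:Pbound}
\end{equation}
For $d\nu>2$, the local susceptibility exceeds the naive value (\ref{eq:naive}) by a diverging factor, and the fraction of bonds that fluctuate together vanishes at least as fast as $L^{2/\nu-d}$. On the square lattice, (\ref{eq:mainlog}) sharpens the bound to $L^{2/\nu}/\ln L$. This excludes the pure power $L^{2/\nu}$, and (S3) then implies $D_2<2/\nu$. The same inequality $d\nu>2$ that suppresses the Higgs peak thus also concentrates the mode in space. The argument does not apply to purely topological disorder, for which the critical point is clean and (S2) fails.

The proof of (\ref{eq:main}) relies on thermally excited states of a finite sample. We next show that an analogous bound holds for the profile (\ref{eq:profile}), which consists entirely of inelastic transitions out of the ground state. Multiply all $J_b$ by a common factor $\lambda$, which tunes the ratio of hopping and interaction. Then $M=1/N_s$ at $\lambda=0$, and $M\to1$ for $\lambda\to\infty$. As $A$ contains $\varepsilon_b$ with coefficient $2/N_s^2$, Ginibre's inequality gives $\partial_bM\ge2G_{bb}(0)/(TN_s^2)>0$. For any fixed $M_L\in(1/N_s,1)$, the condition $M=M_L$ therefore defines a unique pseudo-critical coupling $\lambda_c$ that depends smoothly on the $J_b$. In applications, $M_L$ is the typical critical value of $M$. Let
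\begin{equation}
u_b=\frac{J_b\,\partial_bM}{\sum_{b'}J_{b'}\,\partial_{b'}M}\bigg|_{\lambda=\lambda_c}~,\qquad u_b>0~,\quad\sum_bu_b=1~,
\end{equation}
be the normalized amplitude profile at the sample's own transition. Implicit differentiation of $M=M_L$ gives $\partial\ln\lambda_c/\partial\ln J_b=-u_b$. The left inequality in (\ref{eq:std}) now shows that \emph{the mean inverse participation ratio obeys, on every lattice,}
\begin{equation}
\Big[\sum_bu_b^2\Big]\dis\ge\frac{V[\ln\lambda_c]}{4\Delta^2}~.
\label{eq:ipr}
\end{equation}
With (S2), this becomes
\begin{equation}
\Big[\sum_bu_b^2\Big]\dis\gtrsim L^{-2/\nu}~,
\label{eq:iprscale}
\end{equation}
whereas an extended profile would give $L^{-d}$.

Can the mode be confined to a finite number of bonds, as it is in the Gaussian approximation? To answer this question, we introduce $F=M/(M+M_L)$, which lies between 0 and 1 and increases with every coupling. We average its response at each bond over the strength of that bond,
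\begin{equation}
s_b=\int_0^1dJ_b\,\partial_bF=F|_{J_b=1}-F|_{J_b=0}~,\qquad
\mathcal P_s=\frac{[(\sum_bs_b)^2]\dis}{[\sum_bs_b^2]\dis}~.
\end{equation}
\emph{The participation number of this profile obeys, on every lattice,}
\begin{equation}
\Delta\,\frac{d[F]\dis}{d\ln\lambda}\bigg|_{\lambda=1}\;\le\;\Big[\sum_bs_b\Big]\dis\;\le\;\mathcal P_s\;\le\;\frac{[(\sum_bs_b)^2]\dis}{4V[F]}~.
\label{eq:two}
\end{equation}
The first inequality holds because $JP(J)\le1/\Delta$ and $\partial_bF\ge0$, so that $\int_0^1dJ_b\,P(J_b)J_b\,\partial_bF\le s_b/\Delta$. The second follows from $s_b^2\le s_b$ and $[(\sum_bs_b)^2]\dis\ge[\sum_bs_b]^2\dis$. For the third, note that $F$ stays in an interval of length $s_b$ when $J_b$ varies. Hence ${\rm Var}_bF\le s_b^2/4$, and the Efron-Stein inequality applies.\footnote{The second and third inequalities hold for any distribution of the $J_b$ on $[0,1]$. They therefore also cover bond dilution, for which $[\sum_bs_b]\dis$ is the derivative of $[F]\dis$ with respect to the bond concentration.}

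By (S1), the left-hand side of (\ref{eq:two}) grows as $L^{1/\nu}$. The participation number thus diverges, ruling out confinement of this profile to a finite region. Identifying the exponents of the different probes via (S3), we arrive at
\begin{equation}
1/\nu\le D_2<2/\nu<d~.
\label{eq:D2}
\end{equation}
For the superfluid-Mott glass transition, the two bounds are $0.86(4)$ and $1.72(7)$.\footnote{We use $\nu=1.16(5)$ \cite{Vojta16}. The estimate $\nu=1.1(1)$ for the bond-disordered VD lattice \cite{Vishnu25} agrees with this value but would not by itself exclude the marginal case $d\nu=2$.}

Within scaling theory, (\ref{eq:D2}) also constrains the real-frequency response of the infinite system. At criticality, $L$ is replaced by $\ell=\omega^{-1/z}$. The real-space version of (\ref{eq:scaling}) reads $\chi''(\mathbf x,\omega)=\omega^a\ell^{-d}Y(|\mathbf x|/\ell)$. Matching it to $\mathcal P\sim\ell^{D_2}$ at the lattice scale requires a short-distance divergence, $Y(y)\sim y^{D_2-d}$. It follows that
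\begin{equation}
\chi''_{\rm loc}(\omega)\sim\omega^{a+D_2/z}~,\qquad
\chi''(\mathbf q,\omega)\sim|\mathbf q|^{-D_2}\chi''_{\rm loc}(\omega)\quad\text{for}\quad\ell^{-1}\ll|\mathbf q|\ll1~.
\label{eq:tail}
\end{equation}
The local exponent obeys $a+D_2/z<1+d/z$, a bound from which $\nu$ has dropped out. Numerically, it is below $2.32$, whereas naive scaling gives $a+d/z\approx2.50$. Moreover, the critical response has the same frequency dependence at all large wave vectors. In the clean system, by contrast, it vanishes outside the light cone.

The exponent $D_2$ can be calculated near the upper critical dimension, providing an independent test of (\ref{eq:D2}). We use the double expansion \cite{BoyanovskyCardy} with $\epsilon_\tau$ time dimensions and $d=4-\epsilon-\epsilon_\tau$ space dimensions. The action of the $n$-component order parameter is
\begin{equation}
S=\int d^dx\,d^{\epsilon_\tau}\tau\,\Big\{\tfrac12(\partial\phi)^2+\tfrac12[r+v(\mathbf x)]\phi^2+2\pi^2u\,(\phi^2)^2\Big\}~,
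\end{equation}
where the Gaussian random mass has covariance $8\pi^2g\,\delta(\mathbf x-\mathbf x')$. In this normalization, the known one-loop flow equations \cite{BoyanovskyCardy} are
\begin{equation}
\frac{du}{dl}=u\,[\epsilon-(n+8)u+6g]~,\qquad\frac{dg}{dl}=g\,[\epsilon+\epsilon_\tau-2(n+2)u+4g]~.
\label{eq:flow}
\end{equation}
For $n>1$, the disordered fixed point has $g^*=[(4-n)\epsilon+(n+8)\epsilon_\tau]/[8(n-1)]$.

We renormalize the local operator $\phi^2(\mathbf x,\tau)$ at fixed disorder. When a momentum shell of logarithmic width $dl$ is eliminated, the slow field induces the fast component $\phi_>=-\zeta(\mathbf x)\phi_<$, with
\begin{equation}
\zeta(\mathbf x)=\int_{\rm shell}\frac{d^dq}{(2\pi)^d}\,\frac{v_{\mathbf q}\,{\rm e}^{{\rm i}\mathbf q\cdot\mathbf x}}{q^2}~,\qquad[\zeta^2]\dis=g\,dl~.
\end{equation}
Including the usual interaction loop, we find $\phi^2\to\mathcal Z(\mathbf x)\phi_<^2$ with $\mathcal Z=(1-\zeta)^2-(n+2)u\,dl$. Additive field-independent terms cancel in connected correlations. To first order in $dl$, the moments of $\mathcal Z$ are
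\begin{equation}
[\mathcal Z^k]\dis=1+\big\{k(2k-1)g-k(n+2)u\big\}\,dl~.
\end{equation}
The case $k=1$ reproduces $1/\nu=2+g^*-(n+2)u^*$. With the fixed-point condition for $g$, this gives $2/\nu=d-2g^*$. A scalar response profile $w(\mathbf x)$ contains the product of the factors $\mathcal Z$ of all shells, which are independent at this order. Hence, $[w^k]\dis/[w]^k\dis\sim L^{2k(k-1)g^*}$. Defining generalized dimensions by $[\sum w^k]\dis/[\sum w]^k\dis\sim L^{-(k-1)D_k}$, we obtain the one-loop spectrum
\begin{equation}
D_k=d-2kg^*=d-k\,(d-2/\nu)~.
\label{eq:Dk}
\end{equation}
The amplitude mode is thus multifractal. In particular, $D_2=4/\nu-d$ lies strictly below $2/\nu$, as required. Inserting $\nu=1.16$ gives $D_2\approx1.45$ in two dimensions. This value respects both bounds, but the extrapolation is uncontrolled.

Finally, we turn to infinite-randomness critical points. The inequality (\ref{eq:ipr}) contains no time scale and is therefore unaffected by activated dynamics. Its proof applies unchanged to Ising spins, with Griffiths' inequality \cite{Griffiths} replacing Ginibre's. The model (\ref{eq:H}) then represents the random transverse-field Ising ferromagnet. Strong-disorder renormalization studies of this system find that the width of the distribution of pseudo-critical points scales as $L^{-1/\nu}$, with $\nu\approx1.24$ in $d=2$ and $\nu\approx1$ in $d=3$ \cite{KovacsIgloi}. Taking this exponent to be independent of the definition of the pseudo-critical point, as in (S2), we again obtain (\ref{eq:iprscale}). The amplitude profile therefore has $D_2\lesssim1.6$ in two dimensions and $D_2\lesssim2$ in three. The chain is exceptional because $\nu=2=2/d$ \cite{Fisher92}, so that the bound permits an extended profile.

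\section{Conclusion}

In summary, we have related the spatial extent of the amplitude mode of disordered bosons to the sample-to-sample fluctuations at their quantum phase transition. The inequalities (\ref{eq:main}), (\ref{eq:ipr}), and (\ref{eq:two}) are exact for the interacting layered XY model on any lattice, including the bond-disordered VD lattice of Ref.\ \cite{Vishnu25}. The refinement (\ref{eq:mainlog}) is exact when all bonds are equivalent. The exponent bounds additionally rest on the scaling assumptions (S1) to (S3), and the spectrum (\ref{eq:Dk}) is a one-loop result.

These results supply a mechanism for the link between localization and critical behavior proposed in Refs.\ \cite{Vishnu24,Vishnu25}. If $d\nu>2$, the effective disorder can stay finite under coarse graining only if the scalar response concentrates on a fractal subset of the system. They also sharpen the meaning of localization at the transition, because the participation number still diverges. Our analysis concerns the critical, low-energy response and does not determine the shape of the broad maximum at microscopic frequencies.

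The predictions can be tested without analytic continuation, since $D_2$ follows from the ratio of the uniform and local correlation functions at $\tau=L_\tau/2$. In optical lattices, Eq.\ (\ref{eq:tail}) suggests comparing the absorption under uniform and under spatially structured modulation. It would be interesting to find out whether $D_2$ is an independent exponent beyond one-loop order.

\end{document}
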